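\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\newtheorem{defn}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{rem}[equation]{Remark}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\D{\mathbb D}
\newcommand\CP{\mathbb P}
\newcommand\gO{\mathcal O}
\newcommand\X{\mathscr X}
\newcommand\Ld{\mathscr L}
\newcommand\Hm{\mathscr H}
\newcommand\Bm{\mathscr B}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\hyb}{hyb}
\DeclareMathOperator{\rf}{ref}
\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\xdiv}{div}

\title{A short proof of plurisubharmonic extension to hybrid spaces}
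\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,L)$ be a polarized degeneration of complex manifolds over the punctured disk. Pille-Schneider proved that a plurisubharmonic metric on $L$ with logarithmic growth, completed by its non-archimedean limit, is plurisubharmonic on the hybrid space $X^{\hyb}$. We give a short proof of this theorem and of its converse for continuous metrics. It rests on $L^2$ extension from a point, the mean value inequality and the Banach-Steinhaus theorem, and uses no multiplier ideals. The existence of the non-archimedean limit, an input of the original proof, is obtained along the way.
\end{abstract}

\maketitle

\section*{Introduction}

A meromorphic family $X\to\D^*$ of complex projective manifolds can be filled in at the origin by the Berkovich analytification $X^{\an}$ of the corresponding variety over $\C((t))$. The result is the \emph{hybrid space} $X^{\hyb}$, which fibers over a closed disk of radius $r\in(0,1)$; see \cite{Ber}, \cite{BJ}, \cite{Fav}, and the lecture notes \cite{Bou}. Given a relatively ample line bundle $L$ on $X$, Pille-Schneider \cite{PS} defined plurisubharmonic (psh) metrics on $L^{\hyb}$ as limits of decreasing nets of tropical Fubini-Study metrics.

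Let $\phi=(\phi_t)_{t\in\D^*}$ be a psh metric on $L$ in the usual sense, with logarithmic growth at $t=0$. Its generic Lelong numbers along vertical divisors define a psh metric $\phi^{\NA}$ on $L^{\an}$. This is a theorem of Berman-Boucksom-Jonsson \cite[thm. 6.2]{BBJ} for psh rays, and of Reboulet \cite[thm. 3.3.1]{Reb} in general. We give a new proof of the main result of \cite{PS}, in the complete form stated in \cite[\S3.2]{PS}:

\begin{thmA}[Pille-Schneider]
Let $(X,L)\to\D^*$ be a polarized degeneration of complex manifolds, and let $r\in(0,1)$.
\begin{enumerate}
\item If $\phi$ is a psh metric on $L$ with logarithmic growth, then the metric $\phi^{\hyb}$ on $L^{\hyb}$ given by $\phi_t$ on $X_t$ for $0<|t|\le r$, and by $\phi^{\NA}$ on $X^{\an}$, is psh.
\item Conversely, a continuous psh metric on $L^{\hyb}$ induces over $\D_r^*$ a psh metric $\phi$ with logarithmic growth, and its restriction to $X^{\an}$ is $\phi^{\NA}$.
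\end{enumerate}
\end{thmA}

The only earlier proof that we know of is that of \cite[\S3 and Appendix]{PS}. It builds a decreasing sequence of Bergman metrics whose singularities are given by the multiplier ideals $\mathscr I(m\phi)$. Global generation of the twisted ideals comes from Nadel vanishing and Castelnuovo-Mumford regularity. The Bergman series are truncated by means of the strong Noetherian property on a product space, and the finite sums are in turn approximated by tropical metrics. The Ohsawa-Takegoshi theorem is applied from a point to get convergence, and from the diagonal to get monotonicity. Finally, convergence on $X^{\an}$ is taken from the proof of Reboulet's theorem.

Of these steps we keep only extension from a point. We extend the rescaled potential of $\phi$ to $X^{\hyb}$ by taking upper limits, which gives an upper semi-continuous function $\hat u$. As $X^{\hyb}$ is compact, $\hat u$ is psh as soon as, for each continuous $f>\hat u$ and each point $x$, a \emph{single} section has its potential below $f$ everywhere and above $\hat u$ at $x$. No monotone sequence has to be constructed. Two observations provide the section.
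\begin{itemize}
\item Balls of radius $|t|^k$ become arbitrarily small in $X^{\hyb}$ as $k\to\infty$, while the mean value inequality on them costs only $O(k)$ after rescaling. This gives the bound by $f$.
\item Modulo a power of $t$, sections form a finite-dimensional space. By the Banach-Steinhaus theorem, the lower bound at complex points then passes to non-archimedean points.
\end{itemize}
A local computation identifies $\hat u$ at divisorial points. In particular, the theorem of \cite{BBJ}, \cite{Reb} is reproved rather than used.

Combining extension from a point with the mean value inequality is Demailly's method \cite{Dem92}. Its global form with a fixed twist goes back to Siu \cite{Siu98}, and Y.~Li \cite[\S4.1]{Li} uses it on the fibers $X_t$ to study hybrid convergence of potentials. Approximating a function by the directed set of its strict majorants is a standard device, see \cite[\S8]{BFJ16}. That high powers of $|t|$ are negligible in a non-archimedean limit is also the principle behind \cite{DHL} and \cite{FG}. The comparison between vanishing orders and Lelong numbers is as in \cite{BFJ08}, and divisorial points are approached through general points of the divisor as in \cite[\S3.2]{PS}.

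\smallskip
\noindent\textbf{Notation and conventions.} Line bundles and metrics are written additively, so that $|s|_\phi=|s|e^{-\phi}$ in a trivialization, and $dd^c=\frac i\pi\partial\bar\partial$. A polarized degeneration is a proper holomorphic submersion $t:X\to\D^*$, with $X$ connected of dimension $n+1$, together with a relatively ample line bundle $L$, both meromorphic at $0$. We abbreviate upper semi-continuous to usc.

\smallskip
\noindent\textbf{Organization of the paper.} Section \ref{sec hyb} recalls the definitions and the foundational facts on which they rest. Section \ref{sec proof} contains the proof of Theorem A. The appendix derives the classical extension lemma that we use from the theorems of Ohsawa-Takegoshi and H\"ormander-Demailly.

\section{Metrics on hybrid spaces}\label{sec hyb}

\subsection{The set-up}\label{sec setup}
Fix $r<R<R'<1$. Theorem A is unchanged if $(L,\phi)$ is replaced by a positive multiple. We may therefore assume that over $\D_{R'}$ the pair $(X,L)$ has a model $(\X,\Ld)$, where $\X\subset\CP^N\times\D_{R'}$ is a closed submanifold and $\Ld=\gO(1)|_\X$. Indeed, embed $X$ by a multiple of $L$, and resolve its closure by a composition $\rho$ of blow-ups centered in the special fiber. If $F$ is a $\rho$-ample vertical divisor, then $\rho^*\gO(a)+F$ is relatively ample for $a\gg1$, and we re-embed by a multiple of it.

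We write $\X_R=\{|t|<R\}\subset\X$, and set:
$$Y=\{0<|t|\le r\}\subset X,\qquad \lambda=\frac{\log r}{\log|t|}:Y\to(0,1].$$
Thus $Y$ is relatively compact in $\X_R$, and $|t|^\lambda=r$. Let $Z_0,\dots,Z_N$ be the homogeneous coordinates. Our reference metric on $\Ld$ is:
$$\phi_{\rf}=\max_j\log|Z_j|,$$
and $|s|$ denotes the pointwise norm of a section $s$ of $m\Ld$ for the metric $m\phi_{\rf}$. The balls $B(z,\delta)\subset\X$ and the volume form $dV$ are those of the K\"ahler form $\omega=dd^c\psi$, where $\psi=\frac12\log\sum_j|Z_j|^2+|t|^2$.

Let $S_m=H^0(\X_R,m\Ld)$. By the relative Serre vanishing theorem \cite{GR} and Cartan's theorem B, for $m\gg1$ every element of $S_m$ is the restriction of a homogeneous polynomial of degree $m$ with coefficients in $\gO(\D_R)$. We only consider such $m$. Expanding the coefficients in $t$, we see that:
\begin{equation}\label{eq finite}
\dim_\C S_m/t^qS_m<\infty\quad\text{for all }q\ge1.
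\end{equation}

\subsection{Hybrid metrics}
Let $A_r$ be the Banach ring of series $\sum a_jt^j\in\C((t))$ for which the norm $\sum_{a_j\neq0}\max(1,|a_j|)r^j$ is finite. It contains $\gO(\D_R)$. The hybrid space $X^{\hyb}$ is the Berkovich analytification of $X$ over $A_r$. It is compact Hausdorff, and by \cite[thm. 1.2]{Fav}:
$$X^{\hyb}=Y\sqcup X^{\an}.$$
Here $Y$ is open and has its usual topology, and the projection $Y\to\bar\D_r$ extends continuously by $0$ on $X^{\an}$. The absolute value at $z\in Y$ is the usual one raised to the power $\lambda(z)$, and the one on $\C((t))$ is $r^{\ord_0}$.

A homogeneous polynomial $P\in A_r[Z_0,\dots,Z_N]$ of degree $m\ge0$ thus defines a continuous function on $X^{\hyb}$:
$$|P|_{\hyb}(x)=\frac{|P(Z)|_x}{\max_j|Z_j|_x^m},\qquad\text{with }|P|_{\hyb}=|P|^\lambda\text{ on }Y.$$
These functions generate the topology of $X^{\hyb}$, since on the chart $Z_j\ne0$ the absolute value of $P/Z_j^m$ is $|P|_{\hyb}/|Z_j|_{\hyb}^m$. As $|t|_{\hyb}\equiv r$, the polynomials whose coefficients have no pole at $0$ are enough for this.

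We identify a metric on $L^{\hyb}$ with its \emph{potential} with respect to $\phi_{\rf}$, which is a function on $X^{\hyb}$. A hybrid metric induces the complex metric $\phi_{\rf}+u$ on $Y$ when its potential there is $\lambda u$.

\begin{defn}[{\cite[\S\S2.3, 2.4]{PS}}]
A (tropical) Fubini-Study potential is a function:
$$\theta=\max_i\big(m^{-1}\log|s_i|_{\hyb}+c_i\big),$$
where the $s_i$ are finitely many sections of $mL$ over $A_r$ with no common zero, and $c_i\in\R$. A metric on $L^{\hyb}$ is psh if its potential is the pointwise limit of a decreasing net of Fubini-Study potentials, and is not identically $-\infty$ on $X^{\an}$.
\end{defn}

In \cite{PS} the last condition is imposed over each Zariski-dense point of the spectrum of $A_r$; the origin is the only such point. Psh metrics on $L^{\an}$ are defined in the same way over $\C((t))$, so a psh metric on $L^{\hyb}$ restricts to a psh metric on $L^{\an}$. Since $\max_j|Z_j^m|_{\hyb}=1$, the function:
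\begin{equation}\label{eq FS}
\max\big\{c_0,\ m^{-1}\log|s_1|_{\hyb}+c_1,\ \dots,\ m^{-1}\log|s_l|_{\hyb}+c_l\big\}
\end{equation}
is a Fubini-Study potential for arbitrary $s_i\in S_m$ and $c_i\in\R$.

\subsection{The non-archimedean limit}\label{sec NA}
Let $\mu:\X'\to\X$ be a simple normal crossing model obtained by blow-ups in the special fiber. Let $E$ be a component of $\X'_0$ of multiplicity $b$, and $E^\circ$ the set of its points lying on no other component. The associated divisorial point $v_E\in X^{\an}$ is given by:
$$|P|_{\hyb}(v_E)=r^{\ord_E(P)/b},$$
where $P$ is viewed as a meromorphic section of $m\mu^*\Ld$. We use two standard facts: the set $X^{\xdiv}$ of these points is dense in $X^{\an}$, and two psh metrics on $L^{\an}$ which agree on $X^{\xdiv}$ are equal \cite[\S\S3, 7]{BFJ16}.

Let $\phi=\phi_{\rf}+u$ be a psh metric on $L$, defined at least for small $t\neq0$. It has \emph{logarithmic growth} if $u+a\log|t|$ is bounded above near $t=0$ for some $a\in\R$; then $\phi+a\log|t|$ extends as a psh metric on $\Ld$. Let $y$ be a local equation of $E$ at $p\in E^\circ$. The generic Lelong number $\nu_E$ of $\phi$ is the largest real number such that:
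\begin{equation}\label{eq Lelong}
u\le\nu_E\log|y|+O(1)\quad\text{near }p.
\end{equation}
It exists and is independent of $p$ by \cite{Siu74}. We set:
$$u^{\NA}(v_E)=\frac{\log r}{b}\,\nu_E.$$
On $X^{\an}$, the metric $\phi_{\rf}$ is the model metric of $\Ld$. By definition, $\phi^{\NA}$ is the psh metric on $L^{\an}$ whose potential equals $u^{\NA}$ on $X^{\xdiv}$. It is unique by the above, and we do not assume that it exists.

\begin{lem}\label{lem div}
The set $Y$ is dense in $X^{\hyb}$, and for every $v_E\in X^{\xdiv}$:
$$\liminf_{Y\ni z\to v_E}(\lambda u)(z)\le u^{\NA}(v_E)\le\limsup_{Y\ni z\to v_E}(\lambda u)(z).$$
\end{lem}

\begin{proof}
Near $p\in E^\circ$ we have $\log|t|=b\log|y|+O(1)$, so that $\lambda\to0$ and $\lambda\log|y|\to b^{-1}\log r$ as $z\to p$ in $\X'$. At a general point $p$ of $E$, a given polynomial $P$ is either identically zero or equal to $y^{\ord_E(P)}$ times a unit. Hence $|P|_{\hyb}(z)\to|P|_{\hyb}(v_E)$ as $z\to p$. A basic neighbourhood of $v_E$ involves finitely many polynomials, so it contains all points of $Y$ close enough to some $p\in E^\circ$. Since $X^{\xdiv}$ is dense in $X^{\an}$, the density of $Y$ follows.

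The inequalities also follow, once we know that $\limsup_{z\to p}\lambda u=u^{\NA}(v_E)$ for all $p\in E^\circ$. This upper limit is at most $u^{\NA}(v_E)$ by \eqref{eq Lelong}. Conversely, if $\lambda u\le c$ near $p$, then $u\le\frac{bc}{\log r}\log|y|+O(1)$. Thus $\nu_E\ge\frac{bc}{\log r}$, that is, $u^{\NA}(v_E)\le c$.
\end{proof}

\section{The psh extension}\label{sec proof}

Let $\phi=\phi_{\rf}+u$ be as in part (1) of Theorem A. Adding $a\log|t|$ to $\phi$ adds the constant $a\log r$ to both $\lambda u$ and $u^{\NA}$. We may thus assume that $\phi$ is a psh metric on $\Ld$ over $\X_R$, with $u\le0$.

\subsection{The upper semi-continuous extension}
Define $\hat u:X^{\hyb}\to[-\infty,0]$ by:
$$\hat u=\lambda u\ \text{ on }Y,\qquad \hat u(x)=\limsup_{Y\ni z\to x}(\lambda u)(z)\ \text{ for }x\in X^{\an}.$$
This is the smallest usc extension of $\lambda u$. We will show that it is the potential of $\phi^{\hyb}$.

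\begin{lem}\label{lem balls}
Let $f:X^{\hyb}\to\R$ be continuous, with $\hat u<f$. For all large enough $k$, we have:
$$\lambda(z)\,u(w)\le f(z)\quad\text{for all }z\in Y\text{ and }w\in B(z,|t(z)|^k).$$
\end{lem}

\begin{proof}
The balls have radius at most $r^k$, so they lie in $\X_R$ for large $k$. If the lemma fails, then for infinitely many $k$ there are $z_k\in Y$ and $w_k\in B(z_k,|t(z_k)|^k)$ with $\lambda(z_k)u(w_k)>f(z_k)$. Pass to a subnet along which $z_k$ converges to some $x\in X^{\hyb}$. It is enough to prove that:
\begin{equation}\label{eq limsup}
\limsup\lambda(z_k)u(w_k)\le\hat u(x),
\end{equation}
as this gives the contradiction $f(x)\le\hat u(x)$. If $x\in Y$, then $w_k\to x$ in $\X_R$, and \eqref{eq limsup} holds because $u$ is usc.

Assume that $x\in X^{\an}$, so that $t(z_k)\to0$. Since $t$ is Lipschitz, $t(w_k)/t(z_k)\to1$. Hence $w_k\in Y$ eventually, and $\lambda(w_k)/\lambda(z_k)\to1$. Let $P$ be a homogeneous polynomial over $A_r$ whose coefficients have no pole at $0$. The function $|P|$ is Lipschitz near $\X_0$, with some constant $M\ge1$. As $|\alpha^\lambda-\beta^\lambda|\le|\alpha-\beta|^\lambda$ for $\alpha,\beta\ge0$ and $0<\lambda\le1$, we get:
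$$\Big|\,|P|(w_k)^{\lambda(z_k)}-|P|(z_k)^{\lambda(z_k)}\Big|\le\big(M|t(z_k)|^k\big)^{\lambda(z_k)}\le Mr^k\longrightarrow0.$$
Therefore $|P|(w_k)^{\lambda(z_k)}\to|P|_{\hyb}(x)$. Raising to the power $\lambda(w_k)/\lambda(z_k)$ gives $|P|_{\hyb}(w_k)\to|P|_{\hyb}(x)$. Thus $w_k\to x$ in $X^{\hyb}$. Now \eqref{eq limsup} follows, since $\hat u$ is usc and $\lambda(z_k)u(w_k)=\frac{\lambda(z_k)}{\lambda(w_k)}\hat u(w_k)$.
\end{proof}

\subsection{Two estimates for $L^2$ sections}
Given an integer $m_0$ and $m\ge m_0$, we set:
$$\Hm_m=\Big\{s\in S_m\ :\ \|s\|^2:=\int_{\X_R}|s|^2e^{-2(m-m_0)u}\,dV<\infty\Big\},$$
and write $\Bm_m$ for the closed unit ball. Since $u\le0$, this norm dominates the unweighted $L^2$ norm, so $\Hm_m$ is a Hilbert space on which point evaluations are continuous. We fix $m_0$ and $C$ as in the following classical lemma, whose proof is recalled in the appendix.

\begin{lem}\label{lem OT}
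There exist $m_0\ge1$ and $C\ge0$ such that for all $m\ge m_0$ and $z\in Y$, some $s\in\Bm_m$ satisfies $\log|s|(z)\ge mu(z)-C$.
\end{lem}

\begin{prop}\label{prop upper}
Let $f:X^{\hyb}\to\R$ be continuous, with $\hat u<f$. For all large enough $m$, every $s\in\Bm_m$ satisfies $m^{-1}\log|s|_{\hyb}\le f$ on $X^{\hyb}$.
\end{prop}

\begin{proof}
By compactness, there is $\eps>0$ with $\hat u<f-2\eps$. Cover $\{|t|\le r\}\subset\X$ by finitely many charts trivializing $\Ld$, on which the weights of $\phi_{\rf}$ are Lipschitz. The mean value inequality in these charts gives $\delta_0,C_1>0$, independent of $m$, such that:
$$|s|^2(z)\le e^{2C_1(1+m\delta)}\,\delta^{-2(n+1)}\int_{B(z,\delta)}|s|^2\,dV$$
for all $s\in S_m$, $z\in Y$ and $0<\delta\le\delta_0$. For $s\in\Bm_m$ and $m>m_0$, this yields:
$$\log|s|(z)\le(m-m_0)\sup_{B(z,\delta)}u-(n+1)\log\delta+C_1(1+m\delta).$$
Fix $k$ so large that lemma \ref{lem balls} applies to $f-2\eps$, that $r^k\le\delta_0$, and that $C_1r^k\le\eps$. Take $\delta=|t(z)|^k$ and multiply by $\lambda(z)/m$. Since $\lambda(z)\le1$ and $\lambda(z)\log\delta=k\log r$, we obtain:
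$$\frac1m\log|s|_{\hyb}(z)\le\Big(1-\frac{m_0}m\Big)\big(f(z)-2\eps\big)+\frac{(n+1)k\,|\log r|+C_1}{m}+\eps.$$
As $f$ is bounded, the right-hand side is at most $f(z)$ for $m$ large, independently of $z$ and $s$. The inequality extends from $Y$ to $X^{\hyb}$ by density.
\end{proof}

\begin{prop}\label{prop lower}
For all $m\ge m_0$ and $x\in X^{\hyb}$, some $s\in\Bm_m$ satisfies:
$$m^{-1}\log|s|_{\hyb}(x)\ge\hat u(x)-C/m.$$
\end{prop}

\begin{proof}
For $x\in Y$, multiply the inequality of lemma \ref{lem OT} by $\lambda(x)/m$. Now let $x\in X^{\an}$. We may assume that $\hat u(x)>-\infty$, and choose an integer $q\ge1$ with $q\log r<m\hat u(x)$. By \eqref{eq finite}, finitely many $s_1,\dots,s_l\in\Bm_m$ span the image of $\Hm_m$ in $S_m/t^qS_m$. Consider the positive function on $Y$:
$$g=\max\{|s_1|,\dots,|s_l|,|t|^q\}.$$
Each $s\in\Hm_m$ can be written as $\sum c_is_i+t^qs'$ with $c_i\in\C$ and $s'\in S_m$, and $|s'|$ is bounded on $Y\Subset\X_R$. Hence $\sup_Y|s|/g<\infty$. By the Banach-Steinhaus theorem, applied to the maps $s\mapsto s(z)/g(z)$ for $z\in Y$, there is a constant $M$ such that $|s|\le Mg$ on $Y$ for all $s\in\Bm_m$. Lemma \ref{lem OT} then gives:
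$$mu\le\log g+\log M+C\quad\text{on }Y.$$
Multiply by $\lambda(z)$ and let $z\to x$. The constants disappear because $\lambda(z)\to0$, and we are left with:
$$m\hat u(x)\le\max\big\{\log|s_1|_{\hyb}(x),\dots,\log|s_l|_{\hyb}(x),\ q\log r\big\}.$$
By the choice of $q$, one of the $s_i$ satisfies $\log|s_i|_{\hyb}(x)\ge m\hat u(x)$.
\end{proof}

\subsection{Proof of Theorem A}
\emph{Step 1: $\hat u$ is a decreasing limit of Fubini-Study potentials.} Let $f>\hat u$ be continuous, and choose $\eps>0$ with $\hat u<f-\eps$. Fix $m>C/\eps$ so large that prop. \ref{prop upper} applies to $f-\eps$. For $s\in\Bm_m$, the continuous function:
$$\theta_s=\max\big\{\min f,\ m^{-1}\log|s|_{\hyb}+\eps\big\}$$
is then at most $f$. The sets $\{\hat u<\theta_s\}$ are open, and they cover $X^{\hyb}$ by prop. \ref{prop lower}. Take a finite subcover, and let $\theta$ be the maximum of the corresponding $\theta_s$. It is a Fubini-Study potential by \eqref{eq FS}, and:
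$$\hat u<\theta\le f.$$
Let $\Theta$ be the set of all Fubini-Study potentials $\theta>\hat u$. Taking $f=\min(\theta_1,\theta_2)$ above shows that $\Theta$ is directed downwards. A usc function on a compact Hausdorff space is the infimum of its continuous strict majorants, so $\inf\Theta=\hat u$. Thus $\Theta$ is a decreasing net converging pointwise to $\hat u$.

\smallskip
\emph{Step 2: $\hat u=u^{\NA}$ on $X^{\xdiv}$.} We use the notation of section \ref{sec NA}. Lemma \ref{lem div} gives $\hat u(v_E)\ge u^{\NA}(v_E)>-\infty$. For the reverse inequality, let $s\in\Bm_m$ be given by prop. \ref{prop lower} at $x=v_E$, and let $\kappa$ be the vanishing order along $E$ of the Jacobian of $\mu$. By \eqref{eq Lelong} and the finiteness of $\|s\|$, the function:
$$|y|^{2(\ord_E(s)+\kappa-(m-m_0)\nu_E)}$$
is integrable on $\X'$ near a general point of $E$. Hence $\ord_E(s)>(m-m_0)\nu_E-\kappa-1$. Since $\log r<0$, we get:
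$$\hat u(v_E)-\frac Cm\le\frac{\log r}{b}\cdot\frac{\ord_E(s)}{m}\le\frac{\log r}{b}\cdot\frac{(m-m_0)\nu_E-\kappa-1}{m}.$$
Letting $m\to\infty$ gives $\hat u(v_E)\le u^{\NA}(v_E)$.

By steps 1 and 2, $\hat u$ is the potential of a psh metric on $L^{\hyb}$ which induces $\phi$ on $Y$. Its restriction to $X^{\an}$ is psh and has potential $u^{\NA}$ on $X^{\xdiv}$. So $\phi^{\NA}$ exists and equals this restriction, which proves (1).

\smallskip
\emph{Step 3: the converse.} Let $f$ be the potential of a continuous psh metric on $L^{\hyb}$, and let $\phi=\phi_{\rf}+f/\lambda$ over $\D_r^*$. A Fubini-Study potential induces there a metric of the form:
$$\max_i\Big(\phi_{\rf}+m^{-1}\log|s_i|+c_i\frac{\log|t|}{\log r}\Big),$$
which is psh because $\log|t|$ is pluriharmonic. The metric $\phi$ is continuous and is a decreasing limit of such metrics, so it is psh. It has logarithmic growth because $f$ is bounded. As $f$ is continuous, lemma \ref{lem div} applied to $u=f/\lambda$ gives $f=u^{\NA}$ on $X^{\xdiv}$. The psh metric on $L^{\an}$ with potential $f|_{X^{\an}}$ is therefore $\phi^{\NA}$. This proves (2). \qed

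\begin{rem}
\normalfont The proof identifies $\phi^{\hyb}$ with the smallest usc extension of $\phi$. Two further statements of \cite[\S3.2]{PS} follow at once: every psh extension of $\phi$ to $L^{\hyb}$ dominates $\phi^{\NA}$ on $X^{\an}$, and a continuous extension of $\phi$, if there is one, is psh.
\end{rem}

\section*{Appendix}

For completeness, we give the standard proof of lemma \ref{lem OT}. It uses the following two theorems.

\smallskip
\noindent\textbf{Ohsawa-Takegoshi} (\cite{OT}, in the form used in \cite[\S3]{Dem92}). \emph{Let $\varphi$ be psh on the unit ball of $\C^{n+1}$, and let $a$ be a point of the ball with $\varphi(a)>-\infty$. There is a holomorphic function $h$ on the ball with $h(a)=e^{\varphi(a)}$ and $\int|h|^2e^{-2\varphi}\le c_n$, where $c_n$ depends only on $n$.}

\smallskip
\noindent\textbf{H\"ormander-Demailly} (\cite[thm. 5.1]{Dem82}). \emph{Let $(M,\omega)$ be a K\"ahler manifold with a smooth psh exhaustion function. Let $\Psi$ be a singular metric on a line bundle $F$ over $M$, with $dd^c\Psi+\Ric(\omega)\ge\omega$. For every $\bar\partial$-closed, square-integrable $F$-valued $(0,1)$-form $\alpha$, there is a section $\tau$ with $\bar\partial\tau=\alpha$ and $\int|\tau|^2_\Psi\,dV\le c\int|\alpha|^2_{\Psi,\omega}\,dV$, where $c$ is an absolute constant.}

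\smallskip
Here $\Ric(\omega)$ is the curvature form of the metric induced by $\omega$ on $-K_M$. The second theorem applies to $M=\X_R$, with exhaustion function $-\log(R^2-|t|^2)$.

\begin{proof}[Proof of lemma \ref{lem OT}]
Choose finitely many coordinate balls $U=\{|\zeta|<1\}\Subset\X_R$ such that the smaller balls $\{|\zeta|<1/2\}$ cover $Y$. We take the coordinates, and a trivialization of $\Ld$, to be defined near $\bar U$. For each ball, fix a smooth function $0\le\chi\le1$ with compact support in $U$, equal to $1$ on $\{|\zeta|\le3/4\}$. Given $z\in Y$, pick a ball with $|\zeta(z)|<1/2$ and set:
$$\gamma_z=(n+1)\,\chi\,\log\frac{|\zeta-\zeta(z)|}{2}\le0.$$
This function is psh on $\{|\zeta|<3/4\}$. Outside $\{|\zeta|<2/3\}$ it is bounded in $\mathcal C^2$, uniformly in $z$. Since $\X_R\Subset\X$, we can therefore choose $m_0$, independent of $z$ and as large as section \ref{sec setup} requires, such that:
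$$m_0\omega+dd^c\gamma_z+\Ric(\omega)\ge\omega\quad\text{on }\X_R.$$

Let $m\ge m_0$. We may assume that $u(z)>-\infty$. Below, all $O(1)$ terms are uniform in $m$ and $z$. Consider the psh metric $\Psi=(m-m_0)\phi+m_0\psi$ on $m\Ld$. Since $\psi-\phi_{\rf}$ is bounded, we have $|s|_\Psi=|s|\,e^{-(m-m_0)u+O(1)}$.

By the Ohsawa-Takegoshi theorem, there is a holomorphic section $\sigma$ of $m\Ld$ on $U$ with $|\sigma|_\Psi(z)=1$ and $\int_U|\sigma|^2_\Psi\,dV=O(1)$. The function $\gamma_z$ is uniformly bounded on the support of $\bar\partial\chi$. The H\"ormander-Demailly theorem for the metric $\Psi+\gamma_z$ thus gives $\tau$ with:
$$\bar\partial\tau=\sigma\,\bar\partial\chi,\qquad\int_{\X_R}|\tau|^2_\Psi\,e^{-2\gamma_z}\,dV=O(1).$$
Near $z$, the section $\tau$ is holomorphic, the weight of $\Psi$ is bounded above, and $e^{-2\gamma_z}$ is not integrable. Hence $\tau(z)=0$.

The section $s=\chi\sigma-\tau\in S_m$ therefore satisfies $|s|_\Psi(z)=1$, and $\|s\|=O(1)$ because $\gamma_z\le0$. Dividing by $\|s\|$, we obtain an element of $\Bm_m$ with:
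$$\log|s|(z)\ge(m-m_0)u(z)-C\ge mu(z)-C,$$
where $C$ is independent of $m$ and $z$, and the last inequality holds because $u\le0$.
\end{proof}

\end{document}
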